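\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\hd}{\check h}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\Ub}{\overline U}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\vd}{\operatorname{vd}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\mathsf p}
\newcommand{\li}{\mathsf l}
\newcommand{\fl}{\mathsf f}

\title{Characteristic Numbers of Rational Curves in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characteristic numbers of rational plane curves of every degree over a field of characteristic two. They satisfy a recursion whose input is the quantum cohomology of the incidence variety. The same recursion counts rational curves in any projective space, with any number of cusps, under Schubert conditions on their points and tangent lines.
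\end{abstract}
\maketitle

\section{Introduction}

In this paper we compute, over an algebraically closed field of characteristic two, the numbers
\begin{align*}
N_d(a,b,c)={}&\text{how many rational plane curves of degree $d$ contain $a$ general points,}\\
&\text{touch $b$ general lines, and have $c$ general flags as tangent flags}\\
&\quad(a+b+2c=3d-1).
\end{align*}
The conic case is due to Vainsencher \cite{Va}, who showed that $51$ conics touch five general ones. Berg \cite{Be} treated cubics by blowing up $\PP^9$ twice. To our knowledge the problem has been open for every $d\ge4$. The answer is not the complex one with a power of two divided out. For instance, $712$ complex nodal cubics contain three points and touch five lines, whereas in characteristic two there are $8$.

Section \ref{rec} gives two relations which determine all of these numbers. They apply more generally to rational curves in $\PP^r$, with any number of cusps and with arbitrary Schubert conditions on the flag formed by a point and its tangent line. In section \ref{plane} we show that the curves counted by $N_d(a,b,c)$ all have multiplicity one, and that for $d\ge2$ such curves exist exactly when $a+c\ge3$. For quartics, with $c=0$ and $b=0,1,\dots,8$, the numbers are
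$$620,\ 1092,\ 1800,\ 2722,\ 3672,\ 4128,\ 3204,\ 1500,\ 324.$$

The geometry is as follows. In characteristic two the Gauss map of a curve factors through Frobenius. A curve therefore lifts to a twisted form $W$ of the incidence variety $I$, described in section \ref{twist}; for the plane, $W$ is the threefold $\sum x_iy_i^2=0$. Conversely every curve in $W$ is either such a lift or else comes from $I$, by a purely inseparable double cover $I\to W$. Curves of the second kind can move in families of excess dimension, and they appear as components of limits of lifts. In section \ref{bdy} we show that, in codimension one, a limit has at most one such component. It may be an arbitrary rational curve in $I$, and we find the exact multiplicity with which it occurs. Thus the Gromov--Witten potential of $I$ becomes a coefficient in our recursion.

Over the complex numbers the problem was solved by Pandharipande \cite{P} and by Ernstr\"om and Kennedy \cite{EK1}; see also \cite{GKP}. From \cite{EK1,EK2} we take the technique of closing up the lifts among stable maps and restricting the four-point linear equivalence to this closure. Our analysis of limits uses twisted differentials, as in \cite{FP}. Our second relation raises an order of vanishing in the manner of Gathmann \cite{Ga} and Sauvaget \cite{Sa}, and the last step of the recursion is the reconstruction argument of Kontsevich and Manin \cite{KM}. The variety $W$ is known as a variety of unseparated flags \cite{HL} and, for the plane, as a wild conic bundle \cite{MS}. The Frobenius descent of tangent lines is also well known; see for example \cite{LV}. Other comparisons between complex counts and counts in characteristic two are made in \cite{PT,SZ}.

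We treat only genus zero and characteristic two. Outside the cases covered by Theorem \ref{once}, our curves are counted with their intersection multiplicities.

\section{The twisted incidence variety}
\label{twist}

The ground field is algebraically closed of characteristic two. Let $E$ be a bundle of rank two on a family of nodal curves, and let $F^*E$ be its pullback by the absolute Frobenius. We write $\va^{(2)}$ for the pullback of a local section $\va$. A section of $\PP(F^*E)$ is a line subbundle $L^{-1}\subset F^*E$. Put $M=L\otimes\det E$, so that $M^2$ is the normal bundle of the section.

Suppose that $\va,\vb$ is a local frame of $E$ and that $\lambda\va^{(2)}+\mu\vb^{(2)}$ generates $L^{-1}$. Changing the frame or the generator multiplies $\lambda\mu$ by the square of a transition function of $M$, and adds a square. Hence the local forms
$$\theta=d(\lambda\mu)$$
patch to a section of $\omega\otimes M^2$, where $\omega$ is the relative dualizing sheaf. We will use two properties of $\theta$ repeatedly.

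\begin{lem}\label{theta}
\begin{enumerate}
\item In any local coordinate $t$ and any frame of $M$, the form $\theta$ is a function of $t^2$ times $dt$.
\item If the curve and $E$ are fixed, the first-order deformation of the section given by $\zeta\in H^0(M^2)$ changes $\theta$ by $d\zeta$.
\end{enumerate}
\end{lem}
\begin{proof}
Derivatives and squares are functions of $t^2$, which gives (1). If $(\lambda,\mu)$ moves to $(\lambda+\epsilon\lambda_1,\mu+\epsilon\mu_1)$, then $\zeta=\lambda\mu_1+\lambda_1\mu$, and this is the variation of $\lambda\mu$. The choice of a first-order trivialization of $M$ is immaterial, since $(1+\epsilon x)^2=1$.
\end{proof}

Fix $r\ge2$. Let $G$ be the Grassmannian of lines in $\PP^r$, with tautological subbundle $S$. We also write $F$ for the endomorphisms of $\PP^r$ and $G$ which square the coordinates. Set
$$I=\PP(S)=\{(x,\Lambda)\mid x\in\Lambda\},\qquad W=\PP(F^*S)=\{(x,\Lambda)\mid x\in F(\Lambda)\}.$$
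Let $\pi\colon W\to G$ be the projection. The map
$$\rho\colon I\to W,\qquad (x,\Lambda)\mapsto(F(x),\Lambda)$$
is the relative Frobenius over $G$; it is bijective and has degree $2$. The group $GL_{r+1}$ acts transitively on the points of $W$, with $\gamma$ acting by $(x,\Lambda)\mapsto(F(\gamma)x,\gamma\Lambda)$.

Let $A$ be the rational Chow ring of $W$, which $\rho^*$ identifies with that of $I$. It is generated by the hyperplane class $h$ and the Pl\"ucker class $\hd$. We denote the class of a curve by $\beta=(d,e)$, where $d=h\cdot\beta$ and $e=\hd\cdot\beta$, and we put
$$\delta(\beta)=e-d,\qquad \vd(\beta)=2d+(r-1)e+2r-4 .$$
The second number is the expected dimension of the space of rational curves of class $\beta$. A map $u=(f,g)$ to $W$ is a section of $\PP(F^*g^*S)$. It therefore has a form $\theta$, and $c_1(M)=u^*(h-\hd)$ has degree $-\delta$.

\begin{lem}\label{lift}
Let $u=(f,g)\colon\PP^1\to W$ have class $(d,e)$. Then $\theta$ and $df$ have the same zeros.
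\begin{enumerate}
\item If $\theta\ne0$, then $F\circ g$ is the tangent line map of $f$, and the divisor of $\theta$ is $2R$ with $\deg R=d-1-e$. Every $f$ with $df\neq0$ comes from a unique $u$.
\item If $\theta=0$, then $u=\rho\circ v$ for a unique $v\colon\PP^1\to I$; and conversely.
\end{enumerate}
\end{lem}
\begin{proof}
Locally $f=\lambda\va^{(2)}+\mu\vb^{(2)}$, so that $f\wedge f'=(\lambda\mu)'(\va\wedge\vb)^{(2)}$. This identifies the zeros and the tangent line. The divisor is even by Lemma \ref{theta}, and its degree is $2(d-e)-2$. Given $f$ with $df\ne0$, separate even and odd terms to write $f=\va^{(2)}+t\vb^{(2)}$, and let $g$ be the span of $\va$ and $\vb$. Finally, $df=0$ if and only if $f=F\circ f_0$ for some $f_0$, and then $f_0(t)\in g(t)$.
\end{proof}

We call $u$ \emph{separable} in the first case and \emph{inseparable} in the second. Constant maps are inseparable.

\section{Maps from the projective line}
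\label{maps}

Stable maps to $W$ or $I$ form proper algebraic stacks with finite diagonal \cite{AO}. These need not be Deligne--Mumford, but each admits a finite surjection from a scheme \cite[Theorem 2.7]{EHKV}. Degrees of rational zero-cycles are therefore defined, compatibly with push-forward, as in \cite{Vi}. We will integrate only polynomials in first Chern classes, and we compute orders of vanishing on a smooth atlas.

Suppose that $\beta=(d,e)$ with $0\le e<d$, and put $\kappa=d-1-e$. For a vector $j=(j_1,\dots,j_n)$ of nonnegative integers with sum $|j|$, let $U_\beta(j)$ be the stack of separable $n$-pointed maps $\PP^1\to W$ of class $\beta$ for which $\theta$ vanishes to order at least $2j_i$ at the $i$th marking. By Lemma \ref{theta}(1), this vanishing is given by $j_i$ equations. The stack is empty unless $|j|\le\kappa$.

\begin{lem}\label{sep}
The stack $U_\beta(j)$ is smooth of pure dimension $\vd(\beta)+n-|j|$, and each of its evaluation maps is smooth. If $j=0$ it is irreducible. If moreover $e\ge1$, then for its general member $f$ is birational onto its image, and is an immersion except for $\kappa$ ordinary cusps.
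\end{lem}
\begin{proof}
The scheme $\Mor_e(\PP^1,G)$ is smooth and irreducible, with smooth evaluation maps. Since $M^2=\OO(2\kappa+2)$, the scheme of maps to $W$ is smooth over it, and the fibers are open subsets of projective spaces. This gives irreducibility when $j=0$. The map $\zeta\mapsto d\zeta$ takes $H^0(M^2)$ onto the forms $\phi(t^2)\,dt$ with $\deg\phi\le\kappa$, and on these forms our $|j|$ equations are independent. So by Lemma \ref{theta}(2), $U_\beta(j)$ is smooth over the stack of pointed maps to $G$, of the stated dimension. Its relative tangent space contains the sections with $d\zeta=0$. These generate $M^2$, so the evaluation maps are smooth.

For $e\ge1$ a general $g$ is an immersion, birational onto its image, with $g^*S$ balanced. Then $f$ is birational too, since $g$ factors through any cover through which $f$ does. In a splitting of $g^*S$, the section is a pair of polynomials $(\lambda,\mu)$ of degrees $(\kappa+1,\kappa+1)$ or $(\kappa,\kappa+2)$. For a general pair, $\lambda\mu$ is a general polynomial of degree $2\kappa+2$. Hence $R$ consists of $\kappa$ distinct points, at none of which $\lambda$ vanishes. At one of them write $\mu/\lambda=c_0+c_2t^2+c_3t^3+\cdots$, with $c_3\ne0$. In $f=\va^{(2)}+(\mu/\lambda)\vb^{(2)}$ the coefficient of $t^3$ is $c_3\vb^{(2)}$. The coefficient of $t^2$ is $(\va'+\sqrt{c_0}\,\vb')^{(2)}+c_2\vb^{(2)}$, which lies outside the span of $\va^{(2)},\vb^{(2)}$ for all but at most one value of $c_0$. Adding a multiple of $\lambda$ to $\mu$ changes $c_0$ without changing $\theta$. Thus in general the cusps are ordinary.
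\end{proof}

Conversely, an ordinary cusp contributes $1$ to $\deg R$. So these are the spaces of rational curves of degree $d$ with $\kappa$ cusps.

Now let $\alpha=(s,e)$ be a curve class on $I$. Its image is $\beta=(2s,e)$, and we write $\delta(\alpha)=e-2s$. The relative tangent bundle of $I$ over $G$ has degree $-\delta$ on $\alpha$. Let $P_\beta\subset\Mor_\beta(\PP^1,W)$ be the subscheme defined by $\theta=0$. Since $T_I$ is globally generated, $\Mor_\alpha(\PP^1,I)$ is smooth, of dimension $\vd(\beta)+3+\delta$. By Lemma \ref{lift} it maps bijectively to $P_\beta$.

\begin{lem}\label{insep}
As cycles, $[P_\beta]=2^{\delta-1}\rho_*[\Mor_\alpha(\PP^1,I)]$.
\end{lem}
\begin{proof}
Suppose first that $\delta\le0$. By Lemma \ref{theta}(2), $P_\beta$ is smooth over $\Mor_e(\PP^1,G)$, and its relative tangent space consists of the polynomials in $t^2$ of degree at most $-\delta$. The scheme $\Mor_\alpha(\PP^1,I)$ is also smooth over that base, of the same relative dimension $1-\delta$. Evaluation at $1-\delta$ distinct points maps each of the two schemes \'etale to a fiber product of $\PP^1$-bundles. There $\rho$ becomes a product of $1-\delta$ relative Frobenius maps. Hence its degree is $2^{1-\delta}$.

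Suppose next that $\delta\ge1$. Then $P_\beta$ is all of $\Mor_\beta(\PP^1,W)$. A map $v$ to $I$ is a line subbundle $E_1\subset E=g^*S$ with normal bundle $\OO(-\delta)$, so $E=E_1\oplus E_2$. The normal bundle of $E_2$ is $\OO(\delta)$, and therefore $E_2$ extends over an \'etale neighborhood of $g$. The complement of $\PP(E_2)$ in $\PP(E)$ is a torsor under $\OO(-\delta)$. Write its \v Cech class as $\sum_{i=1}^{\delta-1}\eta_it^{-i}$. Near $v$, the scheme $\Mor_\alpha(\PP^1,I)$ is the subscheme $\eta_1=\dots=\eta_{\delta-1}=0$. It is smooth of codimension $\delta-1$, so the $\eta_i$ are part of a system of coordinates. The corresponding torsor in $\PP(F^*E)$ has class $\sum\eta_i^2t^{-2i}\in H^1(\OO(-2\delta))$. Thus $P_\beta$ is defined by $\eta_1^2=\dots=\eta_{\delta-1}^2=0$, and it has multiplicity $2^{\delta-1}$.
\end{proof}

\section{The boundary divisors}
\label{bdy}

Let $\Ub=\Ub_\beta(j)$ be the closure of $U=U_\beta(j)$ in the stack of stable maps to $W$. We describe two types of stable map. In both, $\theta$ is required to vanish to order at least $2j_i$ at the $i$th marking whenever this marking lies on a separable component.

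A map of the \emph{first type} has two components, both separable.

A map of the \emph{second type} has one inseparable component, the \emph{core}, to which $m\ge0$ separable \emph{tails} are attached. On the $a$th tail, $\theta$ vanishes to order at least $2k_a$ at the node, where $k_a\ge0$. The invariant $\delta_0$ of the core satisfies
\begin{equation}\label{balance}
\delta_0+1+\sum_{i\in\text{core}}j_i=\sum_{a=1}^m(k_a+1).
\end{equation}
When the discrete data are fixed, such maps are parametrized by a fiber product $D$ over $W^m$. Its factors are the stack of pointed maps $\PP^1\to I$, for the core, and a stack $U_{\beta_a}(\dots,k_a)$ for each tail. By Lemma \ref{sep}, $D$ is smooth. We write $[D]$ for the push-forward of its fundamental cycle to the stack of maps to $W$.

\begin{prop}\label{list}
The loci of the two types have pure dimension $\dim U-1$. Every other part of $\Ub\setminus U$ has smaller dimension.
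\end{prop}
\begin{proof}
Express a point of $\Ub$ as the limit of a family in $U$ over a discrete valuation ring. For each component $C$ of the special fiber, divide $\theta$ by the appropriate power of the uniformizer and restrict to $C$. This gives a nonzero meromorphic section $\theta_C$ of $\Omega_C\otimes M^2$, regular away from the nodes. If $C$ is separable, $\theta_C$ is its own form $\theta$. Lemma \ref{theta}(1), applied to the generic fiber, shows that all orders of $\theta_C$ are even. Let $2k$ denote the order at a special point. At the $i$th marking $k\ge j_i$.

Near a node with branch coordinates $x,y$ we have $\theta=\psi\,dx/x$, with $\psi$ regular. By convexity of the Newton polygon of $\psi$, the orders of its two rescaled restrictions have nonnegative sum. (This sum is the number of zeros of $\psi$ which specialize to the node.) So the values $k,k'$ on the two branches satisfy
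$$1+k+k'\ge0.$$

Suppose that $C$ has class $\beta_C$ and $n_C$ special points, and let $\sum k$ be taken over these points. If $C$ is separable, then by Lemma \ref{sep} it lies in a family of dimension $\vd(\beta_C)+n_C-\sum k$. If $C$ is inseparable, it lies in a family of dimension $\vd(\beta_C)+n_C+\delta(\beta_C)$. In this case $\theta_C$ has degree $-2-2\delta(\beta_C)$, so that
\begin{equation}\label{degree}
\delta(\beta_C)\le-1-\sum k.
\end{equation}
These families are invariant under the group, which is transitive on $W$. Hence each node imposes exactly $\dim W$ conditions. Adding up, we find that our limit lies in one of finitely many loci, of dimension at most
$$\vd(\beta)+n-|j|-\#\{\text{inseparable components}\}-\sum_{\text{nodes}}(1+k+k').$$

A node joining two separable components contributes at least $1$ to the last sum. So there are just two ways to obtain codimension one. Either there are two separable components with $k=k'=0$. Or there is one inseparable component, which meets all the others, with $k'=-k-1$ at each node and with equality in \eqref{degree}. In both cases $k=j_i$ at the $i$th marking. These are the two types, and for them the dimension count is exact.
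\end{proof}

At the $i$th marking, the coefficient of $t^{2j_i}dt$ in $\theta$ will be called the \emph{leading coefficient}.

\begin{prop}\label{mult}
The loci of both types lie in $\Ub$.
\begin{enumerate}
\item Along a locus of the first type, $\Ub$ is generically smooth, and the smoothing parameter of the node vanishes to order one.
\item Near a general point of a locus of the second type, there is a function $\epsilon$ on $\Ub$ with
$$\operatorname{div}\epsilon=2^{\delta_0-1}\prod_{a=1}^m(2k_a+1)\,[D].$$
If $\tau_a$ is the smoothing parameter of the $a$th node, then $\tau_a^{2k_a+1}$ is a unit times $\epsilon$. So is the leading coefficient at each marking on the core.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u_0$ be a general point of the locus. We pass to a smooth atlas by adding auxiliary markings which make the source curve stable, so that there are $n'$ markings in all. Let $B$ be the scheme of maps to $G$ from stable $n'$-pointed curves. It is smooth over $\overline M_{0,n'}$. Let $E$ be the pullback of $S$ to its universal curve. We shrink $B$ as necessary.

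For the first type, $M$ has positive degree on both components, so the scheme of sections of $\PP(F^*E)$ is smooth over $B$. The differential $d$ maps $H^0(M^2)$ onto the pairs of forms $\phi(t^2)\,dt$ on the two components. As in Lemma \ref{sep}, the equations at the markings therefore define a subscheme which is smooth over $B$. This proves (1).

Now let $u_0$ be of the second type. We arrange that there are auxiliary markings $q_0,q_\infty$ on the core and $q_a$ on the $a$th tail. On the universal curve choose a function $t$ with a simple pole along $q_\infty$ and a zero along $q_0$. Choose a function $w_a$ with a simple pole along $q_a$ and a zero along $q_\infty$. If $y_a=t(q_a)$, then
$$(t-y_a)\,w_a=\tau_a$$
is a function on $B$, and it is a smoothing parameter for the $a$th node.

We first embed the space of maps in a smooth scheme. Put $\nu=\max(\delta_0,0)$. Near $q_0$ choose a frame $\va,\vb$ of $E$ such that $\va^{(2)}$ spans the section $u_0$. Let $E'\supset E$ be generated there by $\va$ and $t^{-\nu}\vb$. Then $u_0$ is also a section of $\PP(F^*E')$. Its bundle $M'$ has degree $\nu-\delta_0\ge0$ on the core, and positive degree $\kappa_a+1$ on the $a$th tail. Thus near $u_0$ the scheme $X$ of sections of $\PP(F^*E')$ is smooth over $B$, and
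$$\dim X=\vd(\beta)+n'+2\nu .$$
Near $q_0$ such a section is generated by $\va^{(2)}+\xi\,(t^{-\nu}\vb)^{(2)}$, where $\xi=\sum\xi_it^i$. The maps to $W$ form the subscheme $\xi_0=\dots=\xi_{2\nu-1}=0$. The $\nu$ equations of odd index say that the form $\theta'=d\xi$ of the section vanishes to order $2\nu$ at $q_0$. We call the other $\nu$ equations the \emph{even equations}. Away from $q_0$ there is no difference between $\theta'$ and $\theta$.

Since the curves have genus zero, we may identify $M'$ with
$$\OO\Bigl((\nu-\delta_0)q_\infty+\sum(\kappa_a+1)q_a\Bigr).$$
Then $\theta'$ is a combination of the forms $t^idt$, $w_a^idw_a$ and $dw_a/w_a$, with coefficients regular on $X$. By Lemma \ref{theta}(1) at the generic point of $X$, only even powers occur:
$$\theta'=\sum_{0\le l<\nu-\delta_0}c_lt^{2l}dt+\sum_a\sum_{l=0}^{\kappa_a}b_{a,l}w_a^{2l}dw_a .$$
Where all $\tau_a$ vanish, the first sum is the restriction of $\theta'$ to the core, and the others are its restrictions to the tails. Since $u_0$ is general, $b_{a,k_a}$ is a unit. Put $T=t^2$. Near the markings on the core we have $\theta'=\phi(T)\,dt$, where
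$$\phi=\sum_lc_lT^l+\sum_{a,l}\frac{b_{a,l}\,\tau_a^{2l+1}}{(T-y_a^2)^{l+1}} .$$

Let $x_i$ be the value of $t$ at the $i$th marking, for $i$ on the core. We must require $\phi$ to vanish to order $j_i$ at $x_i^2$ and to order $\nu$ at $0$. These are linear conditions on its coefficients. Write $\phi=\phi_1+\phi_2$, where $\phi_2$ is the sum of the polar terms with $l>k_a$. By \eqref{balance}, $\phi_1$ lies in the space of functions
$$Q(T)\Big/\prod(T-y_a^2)^{k_a+1},\qquad \deg Q\le\nu+\sum_{i\in\text{core}}j_i .$$
On this space our conditions are independent, and their solutions are the multiples of
$$\phi_0=T^\nu\prod(T-x_i^2)^{j_i}\Big/\prod(T-y_a^2)^{k_a+1}.$$
So they are equivalent to an equation
\begin{equation}\label{solve}
\phi_1=\epsilon\phi_0+\ell(\phi_2),
\end{equation}
where $\ell$ is a linear map with regular coefficients and $\epsilon$ is a new variable, uniquely determined by $\phi$.

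The coefficients of $\phi_2$ lie in the ideal generated by the powers $\tau_a^{2k_a+3}$. Compare the coefficients of $(T-y_a^2)^{-k_a-1}$ in \eqref{solve}. Those of $\phi_0$ are units, and so are the $b_{a,k_a}$. We may therefore solve these $m$ equations in the form
\begin{equation}\label{eqtau}
\tau_a^{2k_a+1}=(\text{unit})\cdot\epsilon .
\end{equation}
Given these, the coefficients of $\phi_2$ lie in $\epsilon\cdot(\tau_1,\dots,\tau_m)$. The other equations in \eqref{solve} then express $c_l$ as a multiple of $\epsilon$, and $b_{a,l}\tau_a^{2l+1}$ as a multiple of $\tau_a^{2k_a+1}$ for $l<k_a$. Cancelling $\tau_a^{2l+1}$, we obtain equations
\begin{equation}\label{eqrest}
c_l=\epsilon\cdot(\text{regular}),\qquad b_{a,l}=\tau_a^2\cdot(\text{regular})\quad(l<k_a).
\end{equation}

Let $Z\subset X\times\mathbf A^1$ be defined by \eqref{eqtau}, \eqref{eqrest}, the even equations, and the equations at the markings on the tails. It embeds in $X$, and its open subset $\epsilon\ne0$ is our atlas of $U$. By \eqref{balance} the number of equations is $2\nu+|j|+1$. So every component of $Z$ has dimension at least $\vd(\beta)+n'-|j|$, which is the dimension of that atlas.

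Let $Z_0\subset Z$ be defined by $\epsilon=\tau_1=\dots=\tau_m=0$. On it the equations say that $\theta'=0$ on the core, that the core maps to $W$, and that the tails lie in the stacks $U_{\beta_a}(\dots,k_a)$. Thus $Z_0$ is the scheme-theoretic fiber product of the tail spaces with the space of cores defined by $\theta=0$. The evaluation maps of the tails are smooth, so Lemma \ref{insep} gives $[Z_0]=2^{\delta_0-1}[D]$. By Proposition \ref{list}, its dimension is one less than that of the atlas of $U$.

It follows that $Z$ is a complete intersection with no component in $\epsilon=0$. Being Cohen--Macaulay and generically reduced, it is the closure of its open subset $\epsilon\ne0$; that is, it is an atlas of $\Ub$. It also follows that $\epsilon,\tau_1,\dots,\tau_m$ is a regular sequence on the complete intersection defined by all the equations other than \eqref{eqtau}. There the divisor of $\epsilon$ on $Z$ is cut out by $\epsilon$ and the powers $\tau_a^{2k_a+1}$. Its cycle is therefore $\prod(2k_a+1)[Z_0]$.

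Finally, on $Z$ we have $\phi\equiv\epsilon\phi_0$ modulo $\epsilon\cdot(\tau_1,\dots,\tau_m)$, and $\phi_0$ vanishes to order exactly $j_i$ at $x_i^2$. This gives the statement about leading coefficients.
\end{proof}

\section{The recursive relations}
\label{rec}

We record the orders of vanishing by a variable $z$. For $\gamma_1,\dots,\gamma_n\in A$, define
$$\langle\gamma_1z^{j_1},\dots,\gamma_nz^{j_n}\rangle_\beta=\int\ev_1^*\gamma_1\cdots\ev_n^*\gamma_n\cap[\Ub_\beta(j)],$$
and extend multilinearly to $A[z]$. Forgetting a marking with $j_i=0$ is generically the projection of the universal curve. Hence an insertion of $1$ gives zero, and an insertion of a divisor class multiplies the invariant by its degree on $\beta$.

These are the numbers we wish to compute. Indeed, let $\Sigma_1,\dots,\Sigma_n$ be Schubert varieties of $I$, with respect to the coordinate flag. By Lemma \ref{lift}, a lift meets $\rho(\Sigma_i)$ exactly where the flag formed by the point and its tangent line lies in $\Sigma_i$. The dimension statement of Kleiman's theorem \cite{Kl} holds in every characteristic. So when the codimensions add up to $\dim U$, general translates of these conditions meet $\Ub_\beta(0)$ in finitely many points, all lying in any prescribed dense open set. By Lemma \ref{sep}, for $e\geq1$ the invariant $\langle[\rho(\Sigma_1)],\dots,[\rho(\Sigma_n)]\rangle_\beta$ counts, with multiplicity, the pointed rational curves of degree $d$ with $\kappa$ cusps which satisfy the conditions.

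Write $\langle\cdots\rangle^I_\alpha$ for the genus zero Gromov--Witten invariants of $I$. They equal the complex ones. To see this we may assume, by the divisor equation, that there are at least three markings. Then the maps with nonsingular source form a smooth scheme over $\mathbf Z$, which is dense in each fiber of the projective coarse moduli space \cite{AO}. Now specialize. The complex invariants are computable by \cite{KM}.

Let $\{T_\sigma\}$ and $\{T^\sigma\}$ be dual bases of $A$, and let $\mathbf t=\sum t_{k,\sigma}T_\sigma z^k$ be a general element of $A[z]$. Define the potential
$$\NN=\sum_{\beta,n}\frac{q^\beta}{n!}\langle\mathbf t,\dots,\mathbf t\rangle_\beta .$$
We use subscripts from $A[z]$ to denote directional derivatives. For a power series $H$ in $\mathbf t$, put
$$H^\sharp=\sum_{k,\sigma}z^{-k-1}T^\sigma\frac{\partial H}{\partial t_{k,\sigma}} .$$
The markings and tails on a core are represented by
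$$\mathbf v=\mathbf t+\sum_{k,\sigma}(2k+1)z^{-k-1}T^\sigma\frac{\partial\NN}{\partial t_{k,\sigma}},$$
and the cores themselves by
$$\Omega=\sum_{\alpha,n,\sigma}2^{\delta(\alpha)-1}z^{\delta(\alpha)}\frac{q^{\rho_*\alpha}}{n!}\,\langle\rho^*T_\sigma,\underbrace{\rho^*\mathbf v,\dots,\rho^*\mathbf v}_n\rangle^I_\alpha\;T^\sigma .$$
The coefficient of each monomial in $q$ and $\mathbf t$ is a Laurent polynomial in $z$. Let $\{x,y\}$ denote the coefficient of $z^{-1}$ in $\int_Wxy$. For two lists $J,K$ of elements of $A[z]$, set
$$\mathcal D(J\mid K)=\sum_\sigma\NN_{J,T_\sigma}\NN_{K,T^\sigma}+\{\NN_J^\sharp,\Omega_K\}+\{\NN_K^\sharp,\Omega_J\}.$$

\begin{thm}\label{relations}
For all $a_1,\dots,a_4\in A[z]$,
\begin{equation}\label{wdvv}
\mathcal D(a_1,a_2\mid a_3,a_4)=\mathcal D(a_1,a_3\mid a_2,a_4).
\end{equation}
If $a_1=\gamma z^{j}$ with $\gamma\in A$, then
\begin{equation}\label{raise}
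\NN_{za_1,a_2,a_3}=2\,\NN_{(h-\hd)a_1,a_2,a_3}+(2j+1)\,\mathcal D(a_1\mid a_2,a_3)-\{a_1,\Omega_{a_2,a_3}\}.
\end{equation}
\end{thm}
\begin{proof}
For two disjoint sets of markings $J,K$, let $\Delta(J\mid K)$ be the Cartier divisor on $\Ub$ whose local equation is the product of the smoothing parameters of the nodes separating $J$ from $K$. We claim that $\mathcal D(J\mid K)$ is the generating function for integrals over this divisor.

By Proposition \ref{list} we need only consider the two types. An integral over the closure of either is computed by inserting the diagonal class $\sum T_\sigma\otimes T^\sigma$ at each node. (The evaluation maps of the tail spaces are smooth, and by homogeneity the boundaries of the factors contribute no further components to the fiber product.) By Proposition \ref{mult}(1), the first type gives the first term of $\mathcal D$.

For the second type, a separating node is that of a tail which carries all of $J$ and none of $K$, or the reverse. By Proposition \ref{mult}(2), the divisor of its smoothing parameter is $[D]$ multiplied by $2^{\delta_0-1}$, and by $2k_a+1$ for each of the \emph{other} tails. These are the weights in $\{\NN_J^\sharp,\Omega_K\}$, where $\NN_J^\sharp$ represents the distinguished tail and the others enter through $\mathbf v$. The factorials account for the labelings of tails and markings. Extracting the coefficient of $z^{-1}$ imposes \eqref{balance}. This proves the claim.

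The divisors $\Delta(12\mid34)$ and $\Delta(13\mid24)$ are pullbacks of points of $\overline M_{0,4}=\PP^1$. Hence \eqref{wdvv}.

For \eqref{raise}, let $L_1$ be the cotangent line at the first marking. The leading coefficient there is a section of $L_1^{2j+1}\otimes\ev_1^*\OO(2h-2\hd)$ on $\Ub$. On $U$ its zero scheme is the smooth stack obtained by replacing $j$ with $j+1$. By the dimension statement of Lemma \ref{sep}, it does not vanish identically on a boundary divisor for which the first marking lies on a separable component. If the marking lies on a core, the section is a unit times $\epsilon$. The sum of these last contributions has generating function $\{a_1,\Omega_{a_2,a_3}\}$, since now every tail has its weight $2k_a+1$.

It remains to express $c_1(L_1)$. Take the section of $\omega$ having simple poles of residue $1$ at the second and third markings, and evaluate it at the first. This gives a section of $L_1$ whose divisor is $\Delta(1\mid23)$.
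\end{proof}

The curves of class $(1,0)$ are the fibers of $\pi$. For them, all invariants with $j\ne0$ vanish, and
\begin{equation}\label{lines}
\langle\gamma_1,\dots,\gamma_n\rangle_{(1,0)}=\int_G\pi_*\gamma_1\cdots\pi_*\gamma_n .
\end{equation}

\begin{thm}\label{recon}
Relations \eqref{wdvv} and \eqref{raise}, with the divisor equation, determine all the invariants $\langle\gamma_1z^{j_1},\dots,\gamma_nz^{j_n}\rangle_\beta$ from \eqref{lines} and the Gromov--Witten invariants of $I$.
\end{thm}
\begin{proof}
We use induction on $d+e$, then on $|j|$, and then on $n$. Consider the coefficient of $q^\beta$ in a boundary term. It involves only classes with smaller $d+e$, except when the core is contracted and has a single tail. Such a core contributes only if it carries exactly two markings. Its weight is $\frac12$, and $\frac12\int_I\rho^*=\int_W$. So the resulting term is an invariant of class $\beta$ in which these two insertions have been replaced by their product in $A[z]$.

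Suppose that $|j|>0$. Inserting $h$ if necessary, we may assume that $n\ge3$. Then \eqref{raise} expresses our invariant through lower classes and through invariants of class $\beta$ for which $|j|$ is smaller by one.

Suppose that $j=0$. Relation \eqref{wdvv} says that
$$\langle\gamma_1\gamma_2,\gamma_3,\gamma_4,\dots\rangle_\beta+\langle\gamma_1,\gamma_2,\gamma_3\gamma_4,\dots\rangle_\beta-\langle\gamma_1\gamma_3,\gamma_2,\gamma_4,\dots\rangle_\beta-\langle\gamma_1,\gamma_3,\gamma_2\gamma_4,\dots\rangle_\beta$$
is known. Consider an invariant with $n\ge3$ insertions, all of them monomials in $h$ and $\hd$. If one has degree at most $1$, we can reduce $n$. Otherwise write one of least degree as $\gamma_1\gamma_2$, with $\gamma_1$ a divisor class. The second and fourth terms above reduce to $n-1$ insertions, and the third has an insertion of smaller degree. Repeating this, we arrive at $n\le2$.

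Finally, the invariants with $j=0$ and $n\le2$ vanish unless $\beta=(1,0)$. We may assume that $n=2$, with markings $0$ and $\infty$. The sections lying over a fixed $g$ and taking fixed values at $0$ and $\infty$ form a family of dimension $2\kappa+1$. The group of reparametrizations preserving $g$, $0$ and $\infty$ is finite if $e>0$, and has dimension one if $e=0$. So the evaluation map to $W^2$ has fibers of positive dimension unless $e=\kappa=0$.
\end{proof}

\section{The characteristic numbers of plane curves}
\label{plane}

Now let $r=2$. Then $G$ is the dual plane, and $W$ is the threefold $\sum x_iy_i^2=0$. The condition of containing a point is represented by a reduced fiber of $W$ over $\PP^2$, of class $\pt=h^2/2$. The condition of touching a line is represented by a fiber of $\pi$, of class $\li=\hd^2$. A flag is represented by a point, of class $\fl$. The basis dual to $1,h,\hd,\pt,\li,\fl$ is $\fl,\li,\pt,\hd,h,1$.

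\begin{thm}\label{once}
Let $\beta=(d,e)$ with $1\le e<d$, and let $a+b+2c=3d-1-\kappa$. Suppose that $\kappa=0$ or $c=0$. Then $\langle\pt^a,\li^b,\fl^c\rangle_\beta$ is the number of distinct rational curves of degree $d$ with $\kappa$ cusps satisfying $a$ point conditions, $b$ line conditions and $c$ flag conditions in general position. It is positive if and only if $a+c\ge2\kappa+3$.
\end{thm}
\begin{proof}
We have $a+b+2c=2\kappa+2+3e$. If $a+c\le2\kappa+2$, then $b+c\ge3e$. But a rational plane curve $g$ of degree $e$ cannot contain $3e$ general points, so there are no solutions.

Suppose that $a+c\ge2\kappa+3$. Take a general $u$ of class $\beta$ with $a+b+c$ general markings, and impose the conditions which it satisfies at these markings. We show that $u$ is a reduced isolated solution.

The equation of $W$ has no term linear in the variation of $y$. Hence $u^*T_W=M^2\oplus g^*T_G$, and $du=(\theta,dg)$. The normal bundle $N_u$ fits into an exact sequence
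$$0\to\OO(2\kappa+2)\to N_u\to N_g=\OO(3e-2)\to0 .$$
Away from $R$ it is identified with $g^*T_G$. In particular, if $\kappa=0$ it is a twist of $g^*S$, and so is balanced. Under either hypothesis, then, the sections of $N_u$ vanishing at the $c$ flag markings form a space of dimension $a+b$. Within this space, the kernel of the map to $H^0(N_g)$ has dimension $\max(2\kappa+3-c,0)\le a$. A line condition asks that the image in $N_g$ vanish at the marking. So the $b$ line conditions are independent, and they leave a space of dimension $a$.

Away from $R$, represent a nonzero section of $N_u$ by a variation $\dot y$ of $y$. It satisfies the point condition at $t$ exactly when $\sum x_i(t)\dot y_i(t)^2=0$. If this held for all $t$, then $x$ would be proportional to $(y\wedge\dot y)^{(2)}$, and $u$ would be inseparable. Thus each further general point condition lowers the dimension by one, and $a$ of them leave nothing.

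The pointed maps form an irreducible variety of the same dimension as the space of conditions, and each one determines the conditions which it satisfies. By what we have shown, this variety dominates the space of conditions, and for general conditions every solution is reduced. Since $f$ and $g$ are birational and the markings are general, each curve accounts for just one pointed map.
\end{proof}

In particular $N_d(a,b,c)=\langle\pt^a,\li^b,\fl^c\rangle_{(d,d-1)}$, and Theorem \ref{recon} computes these numbers.

One case of \eqref{wdvv} is especially convenient. Take $(a_1,a_2,a_3,a_4)=(h,h,\pt,\pt)$ and $\mathbf t=t_1h+t_2\pt+y\li+w\fl$. Keep only the classes with $\kappa=0$, so that there are no divisors of the first type, and let the subscripts $1,2$ denote derivatives in $t_1,t_2$.

The contracted cores give $2\NN_{222}$. Cores of class $(0,e)$ with $e\ge2$ are multiple covers of fibers of $I\to\PP^2$, and contribute nothing. An invariant of class $(0,1)$ is the integral over $\PP^2$ of the push-forwards of its insertions. If $H$ is the class of a line, then $\rho^*\hd,\rho^*\li,\rho^*\fl$ push forward to $1,H,2H^2$, and the other basis elements to zero. So such a core carries none of our four special markings, and it must have two tails. Each tail inserts a derivative of $\NN_2+H\NN_1$, and the remaining markings insert $\exp(yH+2wH^2)$. We obtain
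\begin{equation}\label{pde}
\begin{aligned}
\NN_{222}={}&\NN_{112}^2-\NN_{111}\NN_{122}+y\,(\NN_{112}\NN_{122}-\NN_{111}\NN_{222})\\
&+(\tfrac12y^2+2w)(\NN_{122}^2-\NN_{112}\NN_{222})+\mathcal E .
\end{aligned}
\end{equation}
Here $\mathcal E$ is the part of
$$\{\NN^\sharp_{12},\Omega_{12}\}-\tfrac12\{\NN^\sharp_{11},\Omega_{22}\}-\tfrac12\{\NN^\sharp_{22},\Omega_{11}\}$$
coming from cores of class $(s,e)$ with $s>0$. If we delete $\mathcal E$ and put $y=2y_4$, $w=y_5$, we get the complex equation of \cite[Section 6]{EK2} at $y_3=0$.

For $d\le4$ the only cores contributing to $\mathcal E$ have class $(1,2)$, with one tail, or class $(1,3)$, with two lines as tails. A curve of class $(1,e)$ in $I$ corresponds to a curve of degree $e$ in the dual plane together with a point of multiplicity $e-1$ on it. Write $\rho^*\pt=2\Pi$ and $\rho^*\li=\Lambda$. Then the invariants needed when $c=0$ are the classical numbers
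\begin{align*}
\langle\Pi^2,\Lambda^4\rangle^I_{(1,2)}&=1,&\langle\Pi,\Lambda^5\rangle^I_{(1,2)}&=2,&\langle\Lambda^6\rangle^I_{(1,2)}&=0,\\
\langle\Pi^2,\Lambda^6\rangle^I_{(1,3)}&=1,&\langle\Pi,\Lambda^7\rangle^I_{(1,3)}&=6,&\langle\Lambda^8\rangle^I_{(1,3)}&=12 .
\end{align*}
Equation \eqref{pde} now yields the following values of $N_d(3d-1-b,b,0)$. For $d\ge3$ we also list the contribution of $\mathcal E$ to each. All later entries in each row are zero.
$$
\begin{array}{c|rrrrrrrrr}
b&0&1&2&3&4&5&6&7&8\\ \hline
d=2&1&1&1\\ \hline
d=3&12&18&25&30&24&8\\
\mathcal E&0&0&0&3&6&8\\ \hline
d=4&620&1092&1800&2722&3672&4128&3204&1500&324\\
\mathcal E&0&0&0&-8&132&564&732&660&324
\end{array}
$$

The last entry in each row can be checked directly. The $3d-4$ tangent lines leave finitely many choices for the curve $g$ of degree $d-1$. Each point condition meets the ruled surface over $g$ in $d-1$ points, and through three general points of this surface there is exactly one section of the required class. Thus
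$$N_d(3,3d-4,0)=(d-1)^3\,N_{d-1}(3d-4,0,0),$$
in agreement with $8=2^3\cdot1$ and $324=3^3\cdot12$.

The lift of a nonsingular conic has class $\pt+2\li$. Hence the number of rational curves of degree $d$ touching $3d-1$ general conics, counted with multiplicity, is
$$\sum_b\binom{3d-1}{b}2^b\,N_d(3d-1-b,b,0).$$
For $d=2$ we recover Vainsencher's $51$. For $d=3$ the sum is $57756$, and for $d=4$ it is $256211828$.

\end{document}
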